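\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}

\title[Compressed sensing for inverse problems: a short proof]{Compressed sensing for inverse problems: a short proof of the abstract recovery theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

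\begin{abstract}
We give a short, self-contained proof of the abstract recovery theorem of Alberti, Felisi, Santacesaria and Trapasso [\textit{Compressed sensing for inverse problems II: applications to deconvolution, source recovery, and MRI}, 2025]. The restricted isometry theory behind the original proof is replaced by a one-sided sampling inequality, which follows from a union bound, an average and an integration. The sample complexity improves by a logarithmic factor. We also show that the original statement is false in part of its parameter range, owing to the truncation error. Our theorem contains that statement for every choice of the exponents for which it is true. For the remaining exponents, the truncation level is multiplied by an explicit factor, which is at most $\gamma^{-1/2}$ at confidence $1-\gamma$ and cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

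Compressed sensing (CS) recovers a sparse signal from a number of random measurements that is nearly proportional to its sparsity \cite{CRT,Do,FR}. Alberti, Felisi, Santacesaria and Trapasso \cite{AFST1,AFST2} have carried this principle over to ill-posed problems in infinite dimension, with measurements taking values in a Hilbert space. Their results on deconvolution, source recovery and magnetic resonance imaging all derive from one abstract theorem, \cite[Theorem~2.4]{AFST2}.

In \cite{AFST2} this theorem is reduced to \cite[Theorem~3.11]{AFST1}, whose proof passes through a generalized restricted isometry property (RIP) and a robust null space property. The hard part is the RIP. Estimates of this kind are traditionally obtained from symmetrization, Dudley's entropy integral, covering number bounds and a concentration inequality for suprema \cite{RV,FR}.

The proof given here needs none of these tools. Its core is a lower bound for the sampled energy of a vector (Proposition~\ref{prop:sampling}), obtained in three steps.
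\begin{itemize}
\item A union bound shows that the samples visit each member of a fixed list of sets often enough.
\item Averaging over a random member of the list transfers this property to the superlevel sets of the measurements of any vector.
\item Integrating over the level gives the bound for the energy.
\end{itemize}
The recovery estimates then follow from the usual cone inequality for $\ell^1$ minimization. The only probabilistic inputs are the inequalities of Markov, Chernoff and Hoeffding, and we include the few lines that prove the last two. Both noise models of \cite{AFST2} are treated at once, and the factor $\log^3\tau$ in the sample complexity becomes $\log^2\tau$.

Our statement departs from \cite[Theorem~2.4]{AFST2} in one further respect, because that theorem is not correct as printed. It involves three exponents: $b$ for the ill-posedness, $d$ for the coherence decay and $\zeta$ for the weights.
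\begin{itemize}
\item If $d\leq(1-\zeta)b$, or if there is no truncation error, we prove the original statement unchanged.
\item If $d>(1-\zeta)b$, the original statement is false (Proposition~\ref{prop:counter}). We prove it with the truncation level $r$ replaced by $\kappa r$, for an explicit $\kappa\in[1,\gamma^{-1/2}]$, where $\gamma$ is the failure probability. In particular, it holds as printed if two of its constants may depend on $\gamma$. In our counterexample, $\kappa$ has the optimal order.
\end{itemize}

The ingredients of the argument come from earlier work. Approximating a convex combination by a random average is Maurey's method \cite{Pis}. Our first two steps adapt the margin bound of Schapire, Freund, Bartlett and Lee \cite{SFBL}. Using fewer terms at larger amplitudes is the idea behind the RIP estimates of Bourgain \cite{Bo} and of Haviv and Regev \cite{HR}. It is also well known that a lower bound suffices for recovery \cite{BRT,LM}. The closest argument that we know is due to Voitovych, Block, Rakhlin and Shetty \cite[Lemma~B.2]{VBRS}, who combine the layer-cake formula with Maurey's method in online learning. They compare second moments, in expectation, on the convex hull of a binary VC class, by reduction to an earlier comparison theorem for such classes. Here a union bound takes the place of that theorem, and gives an estimate for vector-valued functions with exponentially small failure probability.

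For scalar measurements, two-sided estimates with the same logarithmic factors as ours are proved in \cite{HR,BDJR}, and Burstein, Iosevich and Krause \cite{BIK} have removed a further logarithm for unitary matrices with entries of equal modulus. The simplest of these proofs, \cite[Section~3]{HR}, selects an approximant at every dyadic level, uses tuples of approximants to partition the rows, counts the resulting nets and controls a set of exceptional rows. In our proof no approximant is selected and different levels never interact, so these constructions disappear. In exchange we do not obtain the RIP, which the recovery theorem does not require.

Section~\ref{sec:main} contains the setting, the recovery theorem, the sampling inequality and the counterexample. They are proved in Section~\ref{sec:proofs}, and the two classical tail bounds are recalled in Appendix~\ref{app:tails}.

\section{Setting and main result}\label{sec:main}

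\subsection{Sparsity}
Let $\Gamma$ be an at most countable set of pairs $(j,n)$, with finitely many pairs at each scale $j\in\bN=\{0,1,\dots\}$. We fix $j_0\in\bN$ and write
\[
\Lambda\coloneqq\{(j,n)\in\Gamma\colon j\leq j_0\},\qquad M\coloneqq|\Lambda|.
\]
The space $\ell^2(\Lambda)\cong\bC^M$ is regarded as a subspace of $\ell^2(\Gamma)$, with orthogonal projection $P$, and $P^\perp\coloneqq I-P$. The vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. The distance of $x\in\ell^2(\Lambda)$ from the $s$-sparse vectors is
\[
\sigma_s(x)_1\coloneqq\min\{\|x_{S^c}\|_1\colon S\subset\Lambda,\ |S|\leq s\}.
\]

\subsection{Setting}\label{sec:setting}
The model is that of \cite[Section~2.2]{AFST2}.

\subsubsection*{Hilbert spaces and dictionary}
Signals belong to $\cH_1$ and measurements to $\cH_2$, both separable complex Hilbert spaces. An orthonormal basis $(\phi_{j,n})_{(j,n)\in\Gamma}$ of $\cH_1$ is given, with synthesis operator $\Phi^*x=\sum x_{j,n}\phi_{j,n}$.

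\subsubsection*{Measurement space}
On a measure space $(\cD,\mu)$ we fix a probability measure $\mathrm{d}\nu=f_\nu\diff\mu$ with $f_\nu>0$. The samples $t_1,\dots,t_m$ are independent with law $\nu$, and $\nu_m$ is their empirical measure:
\[
\int g\diff\nu_m=\frac1m\sum_{k=1}^m g(t_k).
\]

\subsubsection*{Measurement operators and forward map}
The operators $F_t\colon\cH_1\to\cH_2$, $t\in\cD$, are linear and bounded, and $(Fu)(t)\coloneqq F_tu$ defines a bounded operator $F\colon\cH_1\to L^2_\mu(\cD;\cH_2)$.

\subsubsection*{Noise and truncation error}
The two noise models of \cite{AFST2} are encoded by a weight $w$ on $\cD$ and a number $\theta\geq1$.
\begin{itemize}
\item In the \emph{uniform bound case}, one assumes $c_\nu\leq f_\nu\leq1$ for some $c_\nu\in(0,1]$. We set $w\coloneqq1$ and $\theta\coloneqq c_\nu^{-1/2}$.
\item In the \emph{nonuniform bound case}, we set $w\coloneqq f_\nu^{-1/2}$ and $\theta\coloneqq1$.
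\end{itemize}
In either case,
\begin{equation}\label{eq:weight}
w\leq f_\nu^{-1/2}\leq\theta w.
\end{equation}
The unknown $x^\dagger\in\ell^2(\Gamma)$ produces the data
\begin{equation}\label{eq:noise}
y_k\coloneqq F_{t_k}\Phi^*x^\dagger+\varepsilon_k,\qquad w(t_k)\|\varepsilon_k\|_{\cH_2}\leq\beta,\qquad k=1,\dots,m,
\end{equation}
where the noise may depend on the samples. The part of $x^\dagger$ beyond scale $j_0$ is controlled by a number $r\geq0$:
\begin{equation}\label{eq:trunc}
\sup_{t\in\cD}w(t)\|F_t\Phi^*P^\perp x^\dagger\|_{\cH_2}\leq r,\qquad\|P^\perp x^\dagger\|_2\leq r.
\end{equation}

\subsection{Abstract result}
We state quasi-diagonalization and coherence directly in the weak forms of \cite[Remarks~2.5 and~2.6]{AFST2}.

\begin{assumption}\label{ass:qd}
There are $b\geq0$ and $c,C>0$ such that
\begin{align}
\|F\Phi^*x\|_{L^2_\mu}^2&\leq C\sum_{(j,n)\in\Gamma}2^{-2bj}|x_{j,n}|^2,\qquad x\in\ell^2(\Gamma),\label{eq:qd-upper}\\
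\|F\Phi^*x\|_{L^2_\mu}^2&\geq c\sum_{(j,n)\in\Lambda}2^{-2bj}|x_{j,n}|^2,\qquad x\in\ell^2(\Lambda).\label{eq:qd-lower}
\end{align}
\end{assumption}

\begin{assumption}\label{ass:coh}
There are $B\geq1$ and $d\in[0,b]$ such that
\[
\|F_t\phi_{j,n}\|_{\cH_2}\leq B\,2^{-dj}\sqrt{f_\nu(t)},\qquad t\in\cD,\ (j,n)\in\Lambda.
\]
\end{assumption}

Let $W\coloneqq\diag(2^{bj})_{(j,n)\in\Gamma}$. Given $\zeta\in[0,1]$ and a radius $\eta\geq0$, the reconstruction is obtained by solving
\begin{equation}\label{eq:min}
\min_{x\in\ell^2(\Lambda)}\|W^{-\zeta}x\|_1\quad\colon\quad\frac1m\sum_{k=1}^m w(t_k)^2\|F_{t_k}\Phi^*x-y_k\|_{\cH_2}^2\leq\eta^2.
\end{equation}

\begin{theorem}\label{thm:main}
In either case of Section~\ref{sec:setting}, suppose that Assumptions~\ref{ass:qd} and~\ref{ass:coh} hold. There are $C_0,C_1,C_2,C_3>0$, depending only on $c$ and $C$, with the following property.

Let $x^\dagger$ and $y_1,\dots,y_m$ satisfy \eqref{eq:noise} and \eqref{eq:trunc}. Take $\gamma\in(0,1)$, $\zeta\in[0,1]$ and an integer $2\leq s\leq M$, and put
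\begin{align}
\tau&\coloneqq B^2\,2^{2(b-d)j_0}\,2^{2(1-\zeta)bj_0}\,s,\notag\\
\kappa&\coloneqq\min\Big\{\gamma^{-1/2},\ \max\big\{1,\,2^{bj_0}\sqrt{\log(2/\gamma)/m}\big\}\Big\},\label{eq:kappa}\\
\eta&\coloneqq\beta+C_3\theta\,2^{-bj_0}\kappa r.\notag
\end{align}
Assume that
\begin{equation}\label{eq:m}
m\geq C_0\tau\max\{\log^2\tau\,\log M,\ \log(1/\gamma)\}.
\end{equation}
Then, on an event of probability greater than $1-\gamma$, problem \eqref{eq:min} has a solution and every solution $\widehat x$ satisfies
\begin{align}
\|W^{-\zeta}(x^\dagger-\widehat x)\|_2&\leq C_1\frac{\sigma_s(W^{-\zeta}Px^\dagger)_1}{\sqrt s}+C_2\,2^{-\zeta bj_0}\theta\big(2^{bj_0}\beta+\theta\kappa r\big),\label{eq:rec1}\\
\|x^\dagger-\widehat x\|_2&\leq C_1\,2^{\zeta bj_0}\frac{\sigma_s(W^{-\zeta}Px^\dagger)_1}{\sqrt s}+C_2\,\theta\big(2^{bj_0}\beta+\theta\kappa r\big).\label{eq:rec2}
\end{align}
Moreover, if $d\leq(1-\zeta)b$, then \eqref{eq:m} implies $\kappa=1$.
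\end{theorem}

\begin{remark}
The statement of \cite[Theorem~2.4]{AFST2} is obtained by writing $r$ for $\kappa r$ and $\log^3\tau$ for $\log^2\tau$. Since $\tau\geq2$, Theorem~\ref{thm:main} implies it whenever $\kappa r=r$. This happens if $d\leq(1-\zeta)b$, if $r=0$, or if $m\geq2^{2bj_0}\log(2/\gamma)$.

In all cases, \eqref{eq:trunc} remains true when $r$ is increased to $\gamma^{-1/2}r/\kappa$. Hence the original statement always holds once $C_2$ and $C_3$ are multiplied by $\gamma^{-1/2}$.
\end{remark}

\subsection{Sampling inequality}
The next result replaces the RIP. It involves neither sparsity nor any hypothesis on the covariance of the measurements. We write $e_1,\dots,e_M$ for the canonical basis of $\bC^M$.

\begin{proposition}\label{prop:sampling}
Let $A_t\colon\bC^M\to\cH_2$ be linear maps, measurable in $t\in\cD$, with $\|A_te_l\|_{\cH_2}\leq1$ for all $t$ and $l$. Let $\delta,\gamma\in(0,1)$ and
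\begin{equation}\label{eq:m-prop}
m\geq\delta^{-1}\big(32\log^2(2/\delta)\log(9M)+2\log(1/\gamma)\big).
\end{equation}
Then, on an event of probability greater than $1-\gamma$,
\[
\int\|A_th\|_{\cH_2}^2\diff\nu(t)\leq\frac{36}{m}\sum_{k=1}^m\|A_{t_k}h\|_{\cH_2}^2+90\,\delta\|h\|_1^2\qquad\text{for all }h\in\bC^M.
\]
\end{proposition}

\subsection{The truncation error}
The measurements of the tail $P^\perp x^\dagger$ have root mean square $O(2^{-bj_0}r)$, but \eqref{eq:trunc} allows a single one to be as large as $r$. One such sample gives a residual $r/\sqrt m$, which is much larger than $2^{-bj_0}r$ when $m\ll2^{2bj_0}$. The factor $\kappa$ accounts for this event, and the following example shows that it is needed.

\begin{example}[\textbf{A tail with a narrow peak}]\label{ex:peak}
Fix $0\leq d\leq b$ and $\zeta\in[0,1]$ with $d>(1-\zeta)b$. For large $j_0$, let
\[
m\coloneqq\lfloor2^{2bj_0}/j_0\rfloor,\qquad N\coloneqq\lceil2^{2b(j_0+1)}\rceil,\qquad\gamma\coloneqq\frac{m}{4N},\qquad s\coloneqq2.
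\]
Let $\mu=\nu$ be the Lebesgue measure on $\cD=[-1/2,1/2)$, so that the two noise models coincide, with $w=\theta=1$. Define
\[
\Gamma\coloneqq\{(j_0,n)\colon1\leq n\leq m\}\cup\{(j_0+1,n)\colon-N<n\leq0\},
\]
and take $\cH_1=\ell^2(\Gamma)$ with its canonical basis, $\cH_2=\bC$ and
\[
F_t\phi_{j,n}\coloneqq2^{-bj}e^{2\pi int}.
\]
Then $M=m$ and $\|F\|\leq1$. Assumptions~\ref{ass:qd} and~\ref{ass:coh} hold with $c=C=B=1$, even with $\Gamma$ in place of $\Lambda$.

The signal $x^\dagger$ vanishes at scale $j_0$, and all its entries at scale $j_0+1$ equal $2^{b(j_0+1)}/N$. Thus $\|x^\dagger\|_2\leq1$ and
\begin{equation}\label{eq:peak}
F_tx^\dagger=\frac1N\sum_{n=0}^{N-1}e^{-2\pi int},
\end{equation}
so \eqref{eq:trunc} holds with $r=1$. There is no noise: $\beta=0$.
\end{example}

\begin{proposition}\label{prop:counter}
In Example~\ref{ex:peak}, as $j_0\to\infty$,
\[
\frac{m}{\tau\max\{\log^3\tau\,\log M,\ \log(1/\gamma)\}}\longrightarrow\infty\qquad\text{and}\qquad\kappa=O(\sqrt{j_0}).
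\]
If $j_0$ is large and $0\leq\eta\leq2^{-bj_0}\sqrt{j_0}/4$, then, with probability greater than $\gamma$, problem \eqref{eq:min} has a solution and every solution satisfies
\[
\|x^\dagger-\widehat x\|_2\geq\sqrt{j_0}/4.
\]
\end{proposition}

For this example, \cite[Theorem~2.4]{AFST2} prescribes $\eta=C_32^{-bj_0}$ and asserts that $\|x^\dagger-\widehat x\|_2\leq C_2$ with probability greater than $1-\gamma$. This fails for large $j_0$, even if the constants depend on $b$, $d$ and $\zeta$. For the same reason, $\kappa$ cannot be replaced in Theorem~\ref{thm:main} by a quantity that is $o(\kappa)$ along this sequence. The example concerns the abstract theorem only, and we make no claim that $\kappa$ is needed for the three particular forward maps studied in \cite{AFST2}.

\section{Proofs}\label{sec:proofs}
A norm without subscript is that of $\cH_2$.

\subsection{Proofs of the abstract results}

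\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Put $L\coloneqq8\log(2/\delta)>1$ and
\[
V\coloneqq\{\pm e_l,\ \pm ie_l\colon1\leq l\leq M\}.
\]

\smallskip\noindent\emph{Step 1: a union bound.}
For $q\geq1$ and $v=(v_1,\dots,v_q)\in V^q$, let $\bar v\coloneqq(v_1+\dots+v_q)/q$ and
\[
E_v\coloneqq\big\{t\in\cD\colon\|A_t\bar v\|>2\sqrt{L/q}\big\},\qquad a_q\coloneqq q\log(9M)+\log(1/\gamma).
\]
By Chernoff's bound (Lemma~\ref{lem:chernoff}), we have
\begin{equation}\label{eq:union}
\nu(E_v)\leq2\nu_m(E_v)+\frac{2a_q}{m}\qquad\text{for all }q\geq1\text{ and }v\in V^q,
\end{equation}
except with probability at most
\[
\sum_{q\geq1}(4M)^qe^{-a_q}=\gamma\sum_{q\geq1}(4/9)^q<\gamma.
\]
From now on, we fix samples for which \eqref{eq:union} holds.

\smallskip\noindent\emph{Step 2: an average.}
Let $h\neq0$. By homogeneity, we may assume that $\sum_l(|\operatorname{Re}h_l|+|\operatorname{Im}h_l|)=1$. Then $2\|h\|_1^2\geq1$, and $h$ is the mean of a probability distribution on $V$. In particular, $g(t)\coloneqq\|A_th\|^2\leq1$.

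Fix $q$ and draw $v_1,\dots,v_q$ independently from this distribution. For each $t$, the vectors $A_t(v_1-h),\dots,A_t(v_q-h)$ are centered and have norm at most $2$. Hoeffding's bound (Lemma~\ref{lem:hoeffding}) gives
\[
\bP_v\big(\|A_t\bar v-A_th\|>\sqrt{L/q}\big)\leq2e^{-L/8}=\delta.
\]
By the triangle inequality, for every $t\in\cD$,
\[
\one_{\{g>9L/q\}}(t)-\delta\leq\bP_v(t\in E_v)\leq\one_{\{g>L/q\}}(t)+\delta.
\]
Taking the expectation of \eqref{eq:union} with respect to $v$, we obtain
\begin{equation}\label{eq:levels}
\nu\{g>9L/q\}\leq2\nu_m\{g>L/q\}+3\delta+\frac{2a_q}{m}.
\end{equation}

\smallskip\noindent\emph{Step 3: an integration.}
For $\lambda\in[\delta,1]$, choose $q=\lceil L/\lambda\rceil$. Then $L/\lambda\leq q\leq2L/\lambda$, and \eqref{eq:levels} yields
\[
\nu\{g>9\lambda\}\leq2\nu_m\{g>\lambda/2\}+3\delta+\frac1m\Big(\frac{4L\log(9M)}{\lambda}+2\log(1/\gamma)\Big).
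\]
By \eqref{eq:m-prop}, the integral of the last term over $[\delta,1]$ is at most $\delta$. The layer-cake formula therefore gives
\[
\frac19\int g\diff\nu\leq\delta+\int_\delta^1\nu\{g>9\lambda\}\diff\lambda\leq4\int g\diff\nu_m+5\delta.
\]
It remains to multiply by $9$ and use $1\leq2\|h\|_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\ell^2(\Gamma)$ we use the seminorm
\[
|x|_m\coloneqq\Big(\frac1m\sum_{k=1}^mw(t_k)^2\|F_{t_k}\Phi^*x\|^2\Big)^{1/2}.
\]

\smallskip\noindent\emph{Step 1: a lower bound.}
Put $K\coloneqq B2^{(b-d)j_0}$ and
\[
A_th\coloneqq K^{-1}f_\nu(t)^{-1/2}F_t\Phi^*W^\zeta h,\qquad h\in\ell^2(\Lambda).
\]
For $j\leq j_0$ we have $(\zeta b-d)j\leq(b-d)j_0$, so Assumption~\ref{ass:coh} gives $\|A_te_{j,n}\|\leq1$. By \eqref{eq:qd-lower} and \eqref{eq:weight}, respectively,
\[
\int\|A_th\|^2\diff\nu(t)\geq\frac{cs}{\tau}\|h\|_2^2,\qquad\frac1m\sum_{k=1}^m\|A_{t_k}h\|^2\leq\frac{\theta^2}{K^2}|W^\zeta h|_m^2.
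\]
We apply Proposition~\ref{prop:sampling} with $90\,\delta=\min\{c,1\}/(16\tau)$ and with $\gamma/2$ in place of $\gamma$. Since $\tau,M\geq2$, its hypothesis follows from \eqref{eq:m} for a suitable $C_0=C_0(c)$. Multiplying by $\tau/(cs)$ and taking square roots, we find that, with probability greater than $1-\gamma/2$,
\begin{equation}\label{eq:lower}
\|h\|_2\leq\frac{6\theta}{\sqrt c}\,2^{(1-\zeta)bj_0}|W^\zeta h|_m+\frac{\|h\|_1}{4\sqrt s}\qquad\text{for all }h\in\ell^2(\Lambda).
\end{equation}
The same hypothesis gives $m\geq\tau\log(2/\gamma)$. If $d\leq(1-\zeta)b$, then $\tau\geq2^{2bj_0}$, and so $\kappa=1$.

\smallskip\noindent\emph{Step 2: feasibility of $Px^\dagger$.}
Let $C_3\coloneqq\sqrt{2C+1}$. We claim that, with probability at least $1-\gamma/2$,
\begin{equation}\label{eq:tail}
|P^\perp x^\dagger|_m\leq C_32^{-bj_0}\kappa r.
\end{equation}
This is clear if $r=0$. Otherwise, let $g(t)\coloneqq r^{-2}w(t)^2\|F_t\Phi^*P^\perp x^\dagger\|^2$. By \eqref{eq:weight}, \eqref{eq:trunc} and \eqref{eq:qd-upper}, we have $0\leq g\leq1$ and $\int g\diff\nu\leq C2^{-2bj_0}$. By Markov's inequality and Lemma~\ref{lem:chernoff}, respectively, each of the bounds
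\[
\int g\diff\nu_m\leq\frac{2C}{\gamma}\,2^{-2bj_0},\qquad\int g\diff\nu_m\leq2C\,2^{-2bj_0}+\frac{\log(2/\gamma)}{m}
\]
holds with probability at least $1-\gamma/2$. The first implies \eqref{eq:tail} if $\kappa=\gamma^{-1/2}$, and the second implies it if $\kappa$ equals the other term in \eqref{eq:kappa}.

We now work on the event, of probability greater than $1-\gamma$, where \eqref{eq:lower} and \eqref{eq:tail} both hold. Since $\beta+|P^\perp x^\dagger|_m\leq\eta$, the vector $Px^\dagger$ is feasible for \eqref{eq:min}. The feasible set is closed and $\ell^2(\Lambda)$ is finite-dimensional, so a solution exists.

\smallskip\noindent\emph{Step 3: the error.}
Let $\widehat x$ be a solution, and set $z\coloneqq W^{-\zeta}Px^\dagger$ and $h\coloneqq W^{-\zeta}\widehat x-z$. Both $\widehat x$ and $Px^\dagger$ are feasible, so $|W^\zeta h|_m\leq2\eta$. Choose $S$ with $|S|\leq s$ and $\|z_{S^c}\|_1=\sigma_s(z)_1$. By minimality,
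\[
\|z\|_1\geq\|z+h\|_1\geq\|z_S\|_1-\|h_S\|_1+\|h_{S^c}\|_1-\|z_{S^c}\|_1,
\]
and hence
\[
\|h\|_1\leq2\|h_S\|_1+2\sigma_s(z)_1\leq2\sqrt s\,\|h\|_2+2\sigma_s(z)_1.
\]
Inserting these bounds in \eqref{eq:lower} and absorbing $\|h\|_2/2$, we get
\[
\|h\|_2\leq\frac{\sigma_s(z)_1}{\sqrt s}+\frac{24\theta}{\sqrt c}\,2^{(1-\zeta)bj_0}\eta.
\]
Finally, $x^\dagger-\widehat x=P^\perp x^\dagger-W^\zeta h$, so
\[
\|W^{-\zeta}(x^\dagger-\widehat x)\|_2\leq\|h\|_2+2^{-\zeta bj_0}r,\qquad\|x^\dagger-\widehat x\|_2\leq2^{\zeta bj_0}\|h\|_2+r.
\]
As $\theta,\kappa,C_3\geq1$, estimates \eqref{eq:rec1} and \eqref{eq:rec2} follow with $C_1=1$ and $C_2=1+24C_3/\sqrt c$.
\end{proof}

\subsection{Proof for the truncation error}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
We have $\tau=2\cdot2^{2bj_0}\,2^{-2(d-(1-\zeta)b)j_0}$. Thus $m/\tau$ grows exponentially in $j_0$, while the logarithmic factors are $O(j_0^4)$. Moreover, $\kappa^2\leq1/\gamma=4N/m=O(j_0)$.

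Almost surely the points $e^{2\pi it_k}$ are distinct, and the Vandermonde matrix $(e^{2\pi int_k})_{k,n=1}^m$ is invertible. The data can then be interpolated from $\ell^2(\Lambda)$, so \eqref{eq:min} has a solution.

If $|t|\leq1/(6N)$, every exponential in \eqref{eq:peak} has real part at least $1/2$, and so $|F_tx^\dagger|\geq1/2$. Since $m<N$, some sample $t_k$ falls in this interval with probability
\[
1-\Big(1-\frac1{3N}\Big)^m\geq1-\frac1{1+m/(3N)}=\frac{m}{3N+m}>\gamma.
\]
For this $k$ and every feasible $x$, we have $|y_k|\geq1/2$ and $|F_{t_k}x-y_k|\leq\sqrt m\,\eta\leq1/4$. By the Cauchy--Schwarz inequality,
\[
\frac14\leq|F_{t_k}x|\leq2^{-bj_0}\sqrt m\,\|x\|_2\leq\frac{\|x\|_2}{\sqrt{j_0}}.
\]
The supports of $x$ and $x^\dagger$ are disjoint, so $\|x^\dagger-x\|_2\geq\|x\|_2\geq\sqrt{j_0}/4$.
\end{proof}

\appendix
\section{Two classical tail bounds}\label{app:tails}

The first lemma is a form of Chernoff's bound. The second is Hoeffding's inequality in a Hilbert space, and its proof by means of $\cosh$ goes back to Pinelis \cite{Pin}.

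\begin{lemma}\label{lem:chernoff}
Let $g\colon\cD\to[0,1]$ be measurable and let $a>0$. Each of the inequalities
\[
\int g\diff\nu\leq2\int g\diff\nu_m+\frac{2a}{m},\qquad\int g\diff\nu_m\leq2\int g\diff\nu+\frac am
\]
fails with probability at most $e^{-a}$.
\end{lemma}

\begin{proof}
Let $p=\int g\diff\nu$ and $X=\sum_kg(t_k)$. For $u\in[0,1]$ we have $e^{-u}\leq1-u/2$ and $e^u\leq1+2u$. By independence, $\bE e^{mp/2-X}\leq1$ and $\bE e^{X-2mp}\leq1$. Markov's inequality gives both claims.
\end{proof}

\begin{lemma}\label{lem:hoeffding}
Let $\xi_1,\dots,\xi_q$ be independent centered random vectors in $\cH_2$ of norm at most $2$. For every $\rho>0$,
\[
\bP\big(\|\xi_1+\dots+\xi_q\|>q\rho\big)\leq2e^{-q\rho^2/8}.
\]
\end{lemma}

\begin{proof}
Let $x\in\cH_2$ and let $\xi$ be centered with $\|\xi\|\leq a$. Then
\[
\|x+\xi\|^2\leq U\coloneqq\|x\|^2+a^2+2\operatorname{Re}\langle x,\xi\rangle.
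\]
The variable $U$ lies between $(\|x\|-a)^2$ and $(\|x\|+a)^2$, and its mean is the midpoint of this interval. The function $\cosh\sqrt u=\sum_ku^k/(2k)!$ is increasing and convex for $u\geq0$, so
\[
\bE\cosh\|x+\xi\|\leq\frac{\cosh(\|x\|-a)+\cosh(\|x\|+a)}2=\cosh\|x\|\,\cosh a.
\]
We apply this successively to the vectors $\rho\xi_l/4$, with $a=\rho/2$. Since $\cosh a\leq e^{a^2/2}$, we obtain
\[
\bE\cosh\Big(\frac\rho4\|\xi_1+\dots+\xi_q\|\Big)\leq e^{q\rho^2/8}.
\]
The claim follows from Markov's inequality and $\cosh(q\rho^2/4)\geq e^{q\rho^2/4}/2$.
\end{proof}

\end{document}
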